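\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}\def\Z{{\bf Z}}\def\N{{\bf N}}
\def\Sg{\Sigma}\def\om{\omega}\def\ve{\varepsilon}\def\vf{\varphi}
\def\cH{{\cal H}}\def\cS{{\cal S}}\def\cK{{\cal K}}\def\cE{{\cal E}}
\def\tH{\widetilde H}\def\id{{\rm id}}\def\dist{{\rm dist}}
\def\hb{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\numberwithin{equation}{section}

\title{The number of brake orbits on compact convex reversible
hypersurfaces in $\R^{2n}$ with Liouville actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Sg\subset\R^{2n}$ be a smooth compact strictly convex reversible
hypersurface with finitely many brake orbits. We prove that if their actions
form a vector in a certain residual set, which does not depend on $\Sg$, then
there are exactly $n$ of them and all are nondegenerate and elliptic. No central
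symmetry, pinching, nondegeneracy or non-resonance is assumed. Thus the convex
Seifert conjecture and the ``$n$ or infinitely many'' conjecture hold in every
dimension outside a meagre set of action vectors. We prove the same for closed
characteristics, and we show that these hypersurfaces are $C^r$ limits of
periodic ones for every $r$.
\end{abstract}

\noindent{\bf Key words:} Brake orbit, Seifert conjecture, Closed
characteristic, Dual action, Liouville vector

\section{Introduction}

Let $V:\R^n\to\R$ be smooth and let $\Omega=\{V<h\}$ be a bounded potential
well. A {\it brake orbit} in $\Omega$ is a periodic solution of
\begin{equation}\label{1.1}
\ddot q+V'(q)=0,\qquad \tfrac12|\dot q|^2+V(q)=h
\end{equation}
whose velocity vanishes at some time.

More generally, put
$$J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad
N=\begin{pmatrix}-I_n&0\\ 0&I_n\end{pmatrix},\qquad
L=\{0\}\times\R^n,\qquad \om(x,y)=\langle Jx,y\rangle .$$
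Denote by $\cH^c(2n)$ the set of compact $C^\infty$ hypersurfaces with positive
definite second fundamental form which enclose the origin. Denote by
$\cH^c_b(2n)$ the subset of those with $N\Sg=\Sg$, and by $\cH^{s,c}_b(2n)$ the
subset of those which also satisfy $-\Sg=\Sg$. Let $H_\Sg$ be the square of the
gauge function of $\Sg$. A {\it closed characteristic} is a periodic solution of
\begin{equation}\label{1.2}
\dot x=JH_\Sg'(x),\qquad x(t)\in\Sg .
\end{equation}
Its {\it action} $\frac12\int\om(x,\dot x)\,dt$, taken over a minimal period,
equals that period. If $N\Sg=\Sg$, a closed characteristic which meets $L$ is
called a {\it brake orbit}. Orbits with the same image are identified. An orbit
is {\it elliptic} if all its Floquet multipliers lie on the unit circle. A brake
orbit is {\it nondegenerate} if each of its arcs with both ends on $L$, iterates
included, is a nondegenerate chord of $L\cap\Sg$.

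Seifert \cite{Se} found a brake orbit in every analytic well which is a ball with
regular boundary, and suggested that there should be at least $n$. On reversible
hypersurfaces this bound was first obtained under pinching conditions, see
Szulkin \cite{Sz}. For $\Sg\in\cH^{s,c}_b(2n)$, the successive lower bounds were
$2$ by Long, Zhang and Zhu \cite{LZZ}, $[n/2]+1$ by Liu and Zhang \cite{LZ1},
$[(n+1)/2]+1$ by Zhang and Liu \cite{ZL}, and finally $n$ by Liu and Zhang
\cite{LZ2}. Giamb\`o, Giannoni and Piccione \cite{GGP} have announced the bound
$n$ for Hamiltonians of the form kinetic plus potential energy.

The expected picture on convex hypersurfaces is more precise, cf.\ \cite{LZ2}.
The number of brake orbits on $\Sg\in\cH^c_b(2n)$ should be $n$ or $\infty$.
Moreover, if $\Sg\in\cH^{s,c}_b(2n)$ has finitely many closed characteristics,
all of them should be symmetric brake orbits. In \cite{ZL} the latter was proved
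for $n=4,5$ when there are exactly $n$ closed characteristics.

Without central symmetry, the closest results are those of Gao and Li
\cite{GL1,GL2}. They prove that every $\Sg\in\cH^c_b(2n)$ with $n\ge3$ has at
least three brake orbits. If all brake orbits are nondegenerate, they obtain at
least $n$, together with an exact counting formula. For closed characteristics,
\c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved the lower bound $n$. They also
proved the alternative ``$n$ or $\infty$'' for nondegenerate flows, under central
symmetry in \cite{CGG} and for $n=3$ in \cite{CGG2}. All these results allow
dynamically convex hypersurfaces. They leave degenerate orbits as the main
obstacle, both to Seifert's bound for $n\ge4$ and to any upper bound.

In this paper we show that an arithmetic condition on the actions rules out
degenerate orbits altogether.

\head{Definition 1.1.} Let $\ve:\N\to(0,1)$. A vector $(A_1,\dots,A_k)$ of
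positive numbers, with $A_*=\min_jA_j$, is {\it $\ve$-Liouville} if for
infinitely many $Q\in\N$
\begin{equation}\label{1.3}
\dist(QA_*,A_j\Z)<\ve(Q)A_*,\qquad j=1,\dots,k .
\end{equation}

For any $\ve$ and $k$, these vectors form a $G_\delta$ set which contains all
rational vectors. So it is residual in $(0,\infty)^k$. It is also residual in
every subset defined by homogeneous integer linear relations among the $A_j$, or
among their reciprocals. In particular resonances are allowed.

For each $n\ge2$ we construct in Section 3 a function $\ve_n:\N\to(0,1)$,
depending only on $n$, for which the following results hold.

\head{Theorem 1.1.} {\it Suppose that $\Sg\in\cH^c_b(2n)$ has finitely many
brake orbits and that their actions form an $\ve_n$-Liouville vector. Then $\Sg$
has exactly $n$ brake orbits, and all of them are nondegenerate and elliptic.}

\medskip
Nothing is assumed here about the other closed characteristics. There may be
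infinitely many of them, see \cite[Example 1.5]{GL1}. For the energy surface of
(\ref{1.1}) we get

\head{Corollary 1.1.} {\it Let $V''$ be positive definite and let
$\Omega=\{V<h\}$ be nonempty and bounded. If the number of brake orbits in
$\Omega$ is finite and their actions $\oint|\dot q|^2dt$ form an
$\ve_n$-Liouville vector, then this number is $n$.}

\head{Theorem 1.2.} {\it Suppose that $\Sg\in\cH^c(2n)$ has finitely many closed
characteristics and that their actions form an $\ve_n$-Liouville vector. Then
there are exactly $n$ of them. All are elliptic, and no eigenvalue of their
linearized Poincar\'e maps is a root of unity. If $\Sg\in\cH^{s,c}_b(2n)$, all of
them are symmetric brake orbits.}

\head{Theorem 1.3.} {\it Let $r\ge3$. A hypersurface as in Theorem 1.1 is a $C^r$
limit of strictly convex reversible $C^r$ hypersurfaces on each of which all
orbits through $L$ are periodic with a common period. A hypersurface as in
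Theorem 1.2 is a $C^r$ limit of strictly convex $C^r$ hypersurfaces on each of
which all orbits are periodic with a common period.}

\head{Remark 1.1.} These theorems fall short of the full conjectures, since they
say nothing about the other action vectors. The function $\ve_n$ comes from a
compactness argument and is not explicit, and the residual set is not claimed to
have positive measure. It does contain the regime in which the conjugation method
of Anosov and Katok \cite{Ka} produces ergodic flows with finitely many closed
orbits, namely very fast rational approximation of the periods. In that regime no
construction can give a counterexample.

\head{Remark 1.2.} The main step is Theorem 3.1. When the actions are
commensurable, the set of half-periods has gaps as long as the shortest
half-period. Attaching a shortest half-orbit kills all homology of the dual
action functional exactly at the end of such a gap. We show that this makes an
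iterate of that orbit both a local minimum and a local maximum of its reduced
functional, so that periodicity spreads from it to all of $L$. No orbit needs to
be isolated in this argument. This is what allows us to apply it to limits of
hypersurfaces.

The attaching construction is an elementary form of the known bound on the
boundary depth of symplectic homology, which is used in \cite{CGG}. The use of
Smith theory in Lemma 2.4 follows \cite{GL1}. A spectral criterion for
periodicity of convex flows was given by Ginzburg, G\"urel and Mazzucchelli
\cite{GGM}. The idea that Liouville conditions force near-periodicity is taken
from the work on pseudo-rotations of Bramham \cite{Br}, Avila, Fayad, Le Calvez,
Xu and Zhang \cite{AFLXZ}, and Ginzburg and G\"urel \cite{GG}.

\section{Clean sets of brake points and the dual action}

We treat the two problems together, by considering two types of Hamiltonians $H$
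on $\R^{2m}$. In both, $\Sg\subset\R^{2n}$ is as in the definition of
$\cH^c(2n)$, but only of class $C^3$.

{\it Type I.} Here $m=n$, $N\Sg=\Sg$ and $H=H_\Sg$. We put $\kappa=1$.

{\it Type II.} Here $m=2n$ and $H(x,x')=H_\Sg(x)+H_\Sg(x')$ on
$(\R^{2n}\times\R^{2n},\om\oplus-\om)$. We choose linear symplectic coordinates
in which the exchange of the factors is the matrix $N$ of size $2m$. The diagonal
then becomes $L$. We put $\kappa=2$.

In both cases $H$ is positively homogeneous of degree two, $H\circ N=H$, and $H'$
is Lipschitz and strongly monotone. Also $H$ is $C^3$ near every orbit through
$L\setminus\{0\}$. Its flow $\vf^t$ commutes with positive dilations, and
$N\vf^tN=\vf^{-t}$. Convergence of Hamiltonians means $C^3$ convergence of the
functions $H_\Sg$ on the unit sphere, within one type.

For $T>0$ and $y\in L\setminus\{0\}$ set
$$Y_T=\{x\in L\setminus\{0\}\,|\,\vf^Tx\in L\},\qquad
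\nu(y,T)=\dim\{w\in L\,|\,d\vf^T(y)w\in L\},$$
and let $\cS(H)=\{T\,|\,Y_T\neq\emptyset\}$. By reversibility, $Y_T$ is the set of
fixed points of $\vf^{2T}$ in $L\setminus\{0\}$, and
$$\nu(y,T)=\dim\big(L\cap\ker(d\vf^{2T}(y)-I)\big)\qquad\hbox{for }y\in Y_T.$$
So $\cS(H)$ is the union of the sets $\frac12A\N$, where $A$ runs through the
actions of the brake orbits of $\Sg$ (type I) or of its closed characteristics
(type II).

For $y\in Y_T$, homogeneity shows that $d\vf^{2T}(y)$ is the identity on a
symplectic subspace of dimension $2\kappa$. This subspace is spanned by the
position and velocity vectors, taken in each factor for type II. In particular
$\nu(y,T)\ge\kappa$. For type I, equality says that the chord is nondegenerate.
For type II, it says that $1$ is not an eigenvalue of the linearized Poincar\'e
map of the corresponding $2T$-periodic orbit.

\head{Definition 2.1.} $Y_T$ is {\it clean} at $y\in Y_T$ if near $y$ it is a
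$C^1$ submanifold of dimension $\nu(y,T)$. Its tangent space at $y$ is then
$L\cap\ker(d\vf^{2T}(y)-I)$.

\head{Lemma 2.1.} {\it Let $(H_j,y_j,T_j)\to(H,y,T)$ with $y\ne0$, $T>0$ and
$y_j\in Y_{T_j}(H_j)$. Suppose that each $Y_{T_j}(H_j)$ is clean at all its
points and that $\nu_{H_j}(y_j,T_j)\ge\nu(y,T)$. Then $Y_T$ is clean at $y$.}

\medskip
{\bf Proof.} Write $\nu=\nu(y,T)$ and $e=(\vf^{2T}-\id)|_L$, and define $e_j$
likewise. Let $\Pi$ be a linear projection onto the image of $de(y)$. By the
implicit function theorem there is a neighborhood of $y$ with the following
properties for large $j$. The map $\Pi\,de_j$ is onto that image at every point.
The sets $D_j=\{\Pi e_j=0\}$ are graphs over a fixed $\nu$-dimensional ball, and
they converge to the graph $D=\{\Pi e=0\}$.

Consider the set of points of $D_j$ where $e_j=0$ and $\dim\ker de_j=\nu$. Since
$\nu$ is the largest possible dimension of this kernel, the set contains $y_j$
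and is closed in $D_j$. It is open in $D_j$, because near each of its points
$Y_{T_j}(H_j)$ is a $\nu$-dimensional manifold contained in $D_j$. Hence $e_j=0$
on $D_j$. So $e=0$ on $D$, and $Y_T=D$ near $y$.\hb

\head{Lemma 2.2.} {\it Let $y\in Y_T$ and $k\in\N$. If $Y_{kT}$ is clean at $y$,
then so is $Y_T$.}

\medskip
{\bf Proof.} Put $f=\vf^{2T}$, $P=df(y)$, $e=f-\id$ and
$W=T_yY_{kT}=L\cap\ker(P^k-I)$. Let $\Pi$ be a linear projection onto $(P-I)W$.
Near $y$ the set $D=\{x\in Y_{kT}\,|\,\Pi e(x)=0\}$ is a manifold of dimension
$\nu(y,T)$ which contains $Y_T$. We must show that $e=0$ on $D$ near $y$.

Otherwise there are $x_j\to y$ in $D$ with $e(x_j)/|e(x_j)|\to w$, where $|w|=1$
and $\Pi w=0$. The identities
$$\sum_{i=0}^{k-1}\big(f^i(f(x_j))-f^i(x_j)\big)=0,\qquad
Ne(x_j)=f^{-1}(x_j)-f^{-1}(f(x_j))$$
give $\sum_{i=0}^{k-1}P^iw=0$ and $Nw=-P^{-1}w$. By the first relation,
$w_1=\frac1k\sum_{i=0}^{k-1}iP^iw$ satisfies $P^kw_1=w_1$ and $(P-I)w_1=w$. By the
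second relation and $NPN=P^{-1}$, the vector $Nw_1$ satisfies the same two
equations. Thus $\frac12(w_1+Nw_1)\in W$ and $w\in(P-I)W$. Then $w=\Pi w=0$, a
contradiction.\hb

\head{Lemma 2.3.} {\it Let $y\in Y_a$ with $\nu(y,a)=\kappa$, and let $Q\in\N$.
There are arbitrarily large $M\in Qa\N$ such that}
$$\sum_{M-a<t<M+a}\nu(y,t)\ge m .$$

{\bf Proof.} We apply the Maslov-type index theory to $\gamma(t)=d\vf^t(y)$,
$0\le t\le a$. Its $k$-th iteration in the brake sense is $d\vf^t(y)$ on
$[0,ka]$. Since $H''>0$, we have by \cite[Lemma 2.2]{ZL}
$$i_{L_0}(\gamma,k)=\sum_{0<t<ka}\nu(y,t),\qquad
\nu_{L_0}(\gamma,k)=\nu(y,ka),\qquad i_{L_1}(\gamma)\ge0 .$$
In particular the mean index is positive. Put $P=d\vf^{2a}(y)$. The index jump
theorem (\cite[Theorem 1.5]{LZ1}, restated in \cite[Lemma 3.1]{ZL}) gives
infinitely many pairs $(R,l)$ with
\begin{align*}
i_{L_0}(\gamma,2l+1)&=R+i_{L_0}(\gamma),\\
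i_{L_0}(\gamma,2l-1)+\nu_{L_0}(\gamma,2l-1)
&=R-\big(i_{L_1}(\gamma)+m+S_P^+(1)-\nu_{L_0}(\gamma)\big).
\end{align*}
Here $l$ may be taken divisible by $Q$, cf.\ \cite[Theorem 2.2]{GL2}. Indeed, for
a single path the only requirement concerns the eigenvalues $e^{\sqrt{-1}\theta}$
of $P$: the number $l\theta/\pi$ must be an integer if $\theta/\pi$ is rational,
and close enough to an integer otherwise.

For $M=2la$ the sum in the lemma therefore equals
$$i_{L_0}(\gamma)+i_{L_1}(\gamma)+m+S_P^+(1)-\kappa .$$
The splitting number $S^+_P(1)$ is nonnegative and additive, and it equals $1$
for the identity of a plane. Hence $S_P^+(1)\ge\kappa$.\hb

Next we set up Clarke's dual functional \cite{Ek} and its reduction to broken
orbits. Let $G$ be the Legendre transform of $H$. For $u\in L^2([0,T],\R^{2m})$
put $x_u(t)=\int_0^tu$ and
$$\psi_T(u)=\int_0^T\Big(G(-Ju)-\frac12\om(x_u,u)\Big)dt .$$
We restrict $\psi_T$ to $\cE_T=\{u\,|\,x_u(T)\in L\}$. The Euler--Lagrange equation
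is $G'(-Ju)=y+x_u$ with $y\in L$. So the nonzero critical points are the
velocities of the orbits $\vf^ty$ with $y\in Y_T$. By homogeneity their critical
value is $0$. Since $L$ is Lagrangian, concatenation satisfies
\begin{equation}\label{2.1}
\psi_{T+a}(u*c)=\psi_T(u)+\psi_a(c),\qquad u\in\cE_T,\ c\in\cE_a .
\end{equation}

In each argument below $T$ stays bounded. We fix a power $K$ of $2$ so large that
$h=T/K$ is small in terms of the bounds on $H''$. Divide $[0,T]$ into $K$ equal
intervals, and let $\pi_Tu$ be the list of the integrals of $u$ over them. This
maps $\cE_T$ onto
$$E=\{v\in(\R^{2m})^K\,|\,v_1+\dots+v_K\in L\}.$$
On an interval of length $h$ the $\om$-term is at most $\frac h2\|u\|^2$ in
absolute value, while $G$ is strongly convex. Hence $\psi_T$ is strongly convex
on the fibers of $\pi_T$, and positive on $\ker\pi_T\setminus\{0\}$. Let $u_T(v)$
be its minimizer on $\pi_T^{-1}(v)$, which depends continuously on $v$. Put
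$\Psi_T(v)=\psi_T(u_T(v))$. Splitting the integral gives
\begin{equation}\label{2.2}
\Psi_T(v)=\sum_jF_h(v_j)-\frac12\sum_{i<j}\om(v_i,v_j),\qquad
F_h(w)=\min_{x_u(h)=w}\psi_h(u).
\end{equation}
The map $-J(\vf^h-\id)$ is Lipschitz and strongly monotone, and the Lagrange
multiplier rule gives
\begin{equation}\label{2.3}
F_h'(\vf^hx-x)=\tfrac12J(x+\vf^hx).
\end{equation}
Therefore $\Psi_T$ has a Lipschitz gradient, which is continuous in $T$. It is
$C^3$ near its nonzero critical points, and these are the images of the critical
points of $\psi_T$.

Let $S$ be the unit sphere of $E$, and write
$$O_T=\{\Psi_T<0\}\cap S,\qquad Z_T=\{\Psi_T\le0\}\cap S,\qquad
O_T^+=S\setminus Z_T .$$
By homogeneity, the critical points of $\Psi_T|_S$ with value $0$ correspond to
the rays in $Y_T$. We denote them by $z_T(y)$.

For $\sigma>1$ the stretching $u^\sigma(t)=\sigma^{-1}u(t/\sigma)$ divides the
$G$-term by $\sigma$ and preserves the $\om$-term, and
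$\pi_{\sigma T}u^\sigma=\pi_Tu$. So $\Psi_T|_S$ is strictly decreasing in $T$.

All homology and cohomology groups have coefficients in $\Z_2$. For compact sets
we use \v{C}ech cohomology.

\head{Lemma 2.4.} {\it (i) If $[t,t']\cap\cS(H)=\emptyset$, the inclusion
$O_t\subset O_{t'}$ is a homotopy equivalence.

(ii) If $O_t\ne\emptyset$, then $\tH_*(O_t)\ne0$.}

\medskip
{\bf Proof.} (i) Zero is a regular value of $\Psi_s|_S$ for $s\in[t,t']$. If
$s<s'$ are close, one vector field decreases both $\Psi_s$ and $\Psi_{s'}$ near
their zero sets. Its flow preserves $O_s$ and $O_{s'}$ and carries the second
into the first. Finitely many such steps give (i).

(ii) The involution $(v_1,\dots,v_K)\mapsto(-Nv_K,\dots,-Nv_1)$ preserves $E$ and
$\Psi_t$. A fixed vector is determined by its first half, whose sum must lie in
$L$. By (\ref{2.2}), the fixed set in $O_t$ is a copy of $O_{t/2}$ formed with
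$K/2$ steps. By Smith's theorem \cite[Chapter III]{Bre}, the fixed set of a smooth
involution of a $\Z_2$-acyclic manifold is $\Z_2$-acyclic, and in particular
nonempty. So if $O_t$ were acyclic, the set $O_{t/K}$ formed with one step would
be nonempty. But $F_h>0$ away from the origin.\hb

For $y\in L\setminus\{0\}$ and any $T>0$, let $i(y,T)$ be the Morse index on
$\cE_T$ of
$$q_T(u)=\int_0^T\big(\langle H''(\vf^ty)^{-1}Ju,Ju\rangle-\om(x_u,u)\big)dt .$$
The kernel of $q_T$ consists of the velocities of the linearized solutions with
both ends in $L$. It has dimension $\nu(y,T)$, and its nonzero elements vanish
nowhere. We have the usual inequality
\begin{equation}\label{2.4}
i(y,T')\ge i(y,T)+\sum_{T\le t<T'}\nu(y,t),\qquad T<T' .
\end{equation}
Indeed, extend by zero a maximal negative subspace of $q_T$ and the kernels of
the $q_t$ with $T\le t<T'$. These spaces are independent and mutually
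$q_{T'}$-orthogonal. On their sum $q_{T'}\le0$, and the sum meets $\ker q_{T'}$
only in $0$.

Now let $y\in Y_T$. Differentiating (\ref{2.3}) shows that the Hessian of $\Psi_T$
at $z_T(y)$ is the fiberwise minimum of $q_T$. So the Hessian of $\Psi_T|_S$ has
index $i=i(y,T)$ and nullity $\nu(y,T)-1$. Let $i^+=i^+(y,T)$ be its positive
index, so that
\begin{equation}\label{2.5}
\dim S=i(y,T)+i^+(y,T)+\nu(y,T)-1 .
\end{equation}
We have $i^+\ge1$, because the Hessian is positive on the nonzero vectors
$(w,0,\dots,0)$ with $w\in L$. We only consider points with $i\ge1$.

The splitting lemma gives $C^1$ coordinates centered at $z_T(y)$ in which
$$\Psi_T=g(\xi_0)-|\xi_-|^2+|\xi_+|^2,\qquad
(\xi_0,\xi_-,\xi_+)\in\R^{\nu(y,T)-1}\times\R^i\times\R^{i^+}.$$
A {\it box} is a product $U$ of three small open balls in these coordinates, where
the last two have radius $\rho$ and $|g|<\rho^2$ on the first. Small spheres in the
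$\xi_-$-space and in the $\xi_+$-space are called the {\it negative sphere} and the
{\it positive sphere}. They lie in $O_T$ and $O_T^+$ respectively. Up to homotopy
in these sets, they may be taken tangent to any maximal negative or positive
subspace of the Hessian.

\head{Definition 2.2.} The pair $(y,T)$ is {\it lower essential} if the negative
sphere is nonzero in $\tH_{i-1}(O_T)$. It is {\it upper essential} if the positive
sphere is nonzero in $\tH_{i^+-1}(O_T^+)$.

\head{Lemma 2.5.} {\it (i) For a box $U$, the group $\tH_\ell(U\cap O_T)$ vanishes
for $\ell<i-1$ and is generated by the negative sphere for $\ell=i-1$. The same
holds for $U\cap O_T^+$, with $i^+$ and the positive sphere.

(ii) If $(y,T)$ is both lower and upper essential, then $Y_T$ is clean at $y$.

(iii) On a subset of $Y_T$ where $\nu(\cdot,T)$ is constant, each of the two
properties in Definition 2.2 is locally constant.}

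\medskip
{\bf Proof.} (i) The set $U\cap O_T$ deformation retracts to its part $X$ where
$\xi_+=0$. The subset $X'\subset X$ where $\xi_-\ne0$ is homotopy equivalent to the
negative sphere. By excision $H_\ell(X,X')\cong H_{\ell-i}(\{g<0\})$, which is zero
for $\ell<i$. The exact sequence of $(X,X')$ gives the claim. For $O_T^+$ change
the sign of $\Psi_T$.

(ii) Suppose that $g(\xi_0)<0$ somewhere in the box. Enlarge the negative sphere
and slide it to this value of $\xi_0$. There it bounds a disc in $O_T$, which is
impossible. So $g\ge0$, and likewise $g\le0$. Thus $g=0$, and the critical points
in $U$ form the manifold $\xi_-=\xi_+=0$, of dimension $\nu(y,T)-1$.

(iii) At nearby critical points with equal nullity, one subspace is maximal
negative for all the Hessians. By Taylor's formula, small spheres of a fixed
radius in this subspace serve as negative spheres for all these points. They are
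close to each other, hence homotopic in the open set $O_T$. The same applies to
positive spheres.\hb

\head{Definition 2.3.} An interval $(T,T')$ is a {\it gap} of $H$ if there are
$H_j\to H$ such that every compact subinterval of $(T,T')$ is disjoint from
$\cS(H_j)$ for large $j$.

\medskip
Note that $\cS(H)$ itself may meet a gap.

\head{Lemma 2.6.} {\it If $(T,T')$ is a gap and $Z_T\neq\emptyset$, then the
restriction $\tH^\ell(O_{T'})\to\tH^\ell(Z_T)$ is nonzero for some $\ell\ge0$.}

\medskip
{\bf Proof.} Let $T<t_0<t<t'<t_1<T'$. For each $s$, the function $\Psi_s$ of $H_j$
converges uniformly on $S$ to that of $H$. By strict monotonicity, for large $j$
$$\emptyset\ne O_{t_0}(H_j)\subset O_t\subset O_{t'}\subset O_{t_1}(H_j).$$
By Lemma 2.4 the composite inclusion is nonzero in reduced homology. Hence so is
$O_t\subset O_{t'}$.

The image of $\tH_*(O_t)$ in $\tH_*(O_{t'})$ is finite dimensional, since $O_t$ is
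relatively compact in $O_{t'}$. As $O_{T'}$ is the increasing union of the sets
$O_{t'}$, the image of $\tH_*(O_t)$ in $\tH_*(O_{T'})$ is also nonzero and finite
dimensional. These images decrease as $t\downarrow T$, so they contain a common
nonzero homogeneous class. A cohomology class which pairs nontrivially with it
restricts nontrivially to every $O_t$ with $T<t<T'$. These sets form a
neighborhood basis of $Z_T$, and the continuity of \v{C}ech cohomology finishes
the proof.\hb

\section{Proofs of Theorems 1.1--1.3}

The proofs rest on the following result.

\head{Theorem 3.1.} {\it Let $y\in Y_a$ and $T\in a\N$ with $T\ge2a$. Suppose that
$(T,T+a)$ is a gap. Then $(y,T)$ is upper essential, $(y,T+a)$ is lower essential,
and $\nu(y,t)=0$ for $T<t<T+a$.}

\medskip
{\bf Proof.} Put $T'=T+a$, $z=z_T(y)$ and $z'=z_{T'}(y)$. By (\ref{2.4}) the Morse
indices at $z$ and $z'$ are positive. Choose boxes $U$ at $z$ and $U'$ at $z'$. By
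Lemma 2.6 there is $\zeta\in\tH^\ell(O_{T'})$ with $\zeta|_{Z_T}\ne0$.

\smallskip
{\bf Step 1.} {\it The inclusion of $Z_T$ is null-homotopic in $O_{T'}\cup\{z'\}$,
and the inclusion of $Z_T\setminus U$ is null-homotopic in $O_{T'}$.}

Let $c$ be the velocity of $\vf^ty$ on $[T,T']$. This arc has both ends in $L$, so
$c\in\cE_a$ and $\psi_a(c)=0$. For $v\in Z_T$ put $u=u_T(v)$, so that
$\psi_T(u)\le0$. We define a path of elements $w\in\cE_{T'}$ in two stages. First
let $w=u^\sigma$, extended by zero, with $\sigma$ decreasing from $T'/T$ to $1$.
Then let
$$w=(u\cos\theta)*(c\sin\theta),\qquad 0\le\theta\le\pi/2 .$$
Along the path $w\ne0$, and $\psi_{T'}(w)\le0$ by (\ref{2.1}). Hence
$\pi_{T'}w\ne0$, and $\Gamma=\pi_{T'}w/|\pi_{T'}w|$ lies in $Z_{T'}$. It depends
continuously on $v$ and on the path parameter. It starts at $v$ and ends at a
point independent of $v$.

Suppose that $\Gamma$ is a critical point with value $0$. Then
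$0=\Psi_{T'}(\pi_{T'}w)\le\psi_{T'}(w)\le0$. So $w$ is the minimizer in its fiber,
and it is the velocity of a nonzero solution $x=G'(-Jw)$ of the Hamiltonian
system. Such a velocity vanishes nowhere, so we are in the second stage with
$0<\theta<\pi/2$. On $[T,T']$ we have $x(t)=\sin\theta\,\vf^ty$. By uniqueness this
holds on $[0,T']$. Therefore $\Gamma=z'$ and $v=z$.

Now compose $\Gamma$ with the time-one map of the negative gradient flow of
$\Psi_{T'}|_S$. This flow preserves $O_{T'}$ and moves all noncritical points of
$Z_{T'}$ into $O_{T'}$. Step 1 follows.

\smallskip
{\bf Step 2.} {\it We have $\ell\ge i(y,T')-1$. If equality holds, then $(y,T')$ is
lower essential.}

If $\zeta$ vanished on $U'\cap O_{T'}$, it would extend to $O_{T'}\cup U'$ by the
Mayer--Vietoris sequence. Step 1 would then give $\zeta|_{Z_T}=0$. So $\zeta$ pairs
nontrivially with a class in $\tH_\ell(U'\cap O_{T'})$, and we apply Lemma 2.5(i).

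\smallskip
{\bf Step 3.} {\it We have $\ell\le i(y,T)+\nu(y,T)-1$. If equality holds, then
$(y,T)$ is upper essential.}

By Alexander duality in $S$, the class $\zeta|_{Z_T}$ corresponds to a nonzero
class $\beta\in\tH_{\dim S-1-\ell}(O_T^+)$. By Step 1, $\zeta$ vanishes on
$Z_T\setminus U$. So $\beta$ vanishes in the complement $O_T^+\cup U$ of that set.
By the Mayer--Vietoris sequence, $\beta$ comes from $U\cap O_T^+$. Lemma 2.5(i)
gives $\dim S-1-\ell\ge i^+(y,T)-1$, and in the case of equality $\beta$ is the
class of the positive sphere. Now use (\ref{2.5}).

\smallskip
Steps 2 and 3 give $i(y,T')\le\ell+1\le i(y,T)+\nu(y,T)$. By (\ref{2.4}), both
inequalities are equalities and $\nu(y,t)=0$ for $T<t<T'$.\hb

\head{Theorem 3.2.} {\it Let $a>0$ and $Q\in\N$. Suppose that $(M-a,M)$ and
$(M,M+a)$ are gaps of $H$ for all $M\in Qa\N$.

(i) The set $Y_a$ is clean at all its points.

(ii) Suppose in addition that $\nu(y,a)=\kappa$ for some $y\in Y_a$. Then
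$Y_M=L\setminus\{0\}$ for some $M$. Moreover, for all $T>0$ and $y'\in Y_T$, the set
$Y_T$ is clean at $y'$ and all eigenvalues of $d\vf^{2T}(y')$ lie on the unit
circle.}

\medskip
{\bf Proof.} (i) Let $y\in Y_a$ and $M\in Qa\N$ with $M\ge3a$. Apply Theorem 3.1
with $T=M-a$ and with $T=M$. It shows that $(y,M)$ is both lower and upper
essential, and that
\begin{equation}\label{3.1}
\nu(y,t)=0\qquad\hbox{for }0<|t-M|<a .
\end{equation}
By Lemma 2.5(ii), $Y_M$ is clean at $y$. By Lemma 2.2, so is $Y_a$.

(ii) Choose $M\ge3a$ by Lemma 2.3. Then (\ref{3.1}) gives $\nu(y,M)=m$. Let $X$ be
the set of $x\in Y_M$ such that $\nu(x,M)=m$ and $(x,M)$ is both lower and upper
essential. It contains $y$.

The set $\{x\in Y_M\,|\,\nu(x,M)=m\}$ is closed in $L\setminus\{0\}$, because $\nu$ is
upper semicontinuous and at most $m$. The Morse index is locally constant on it.
So $X$ is closed by Lemma 2.5(iii).

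If $x\in X$, then $Y_M$ is an $m$-dimensional manifold near $x$ by Lemma 2.5(ii).
Hence it contains a neighborhood of $x$ in $L$, on which $\nu(\cdot,M)=m$. So $X$ is
open by Lemma 2.5(iii). Since $m\ge2$, the set $L\setminus\{0\}$ is connected, and
$Y_M=L\setminus\{0\}$.

Now let $y'\in Y_T$. Both $2T$ and $2M$ are periods of the nonconstant orbit of
$y'$, so $kT\in M\N$ for some $k\in\N$. Then $Y_{kT}=L\setminus\{0\}$ is clean, and
Lemma 2.2 shows that $Y_T$ is clean at $y'$.

Finally, $P=d\vf^{2T}(y')$ satisfies $P^k=I$ on $L$. Let $W$ be the real invariant
subspace belonging to the eigenvalues of $P$ off the unit circle. It is
symplectic, and it is $N$-invariant because $NPN=P^{-1}$. So $W\cap L$ is
Lagrangian in $W$. But $P^k$ fixes no nonzero vector of $W$. Hence $W=0$.\hb

\head{Construction of $\ve_n$.} Fix $Q\ge3$, one of the two types, an integer $r$
with $3\le r\le Q$, and integers $0\le\nu_1,\nu_2\le m$. Let $\cK$ be the set of
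tuples $(H,y,a,y',T)$ with the following properties.
\begin{itemize}
\item $H$ is of the given type, and $Q^{-1}I\le H_\Sg''\le QI$.
\item On the unit sphere $H_\Sg$ is of class $C^{r,1}$, with norm at most $Q$.
\item $a,T\in[Q^{-1},Q]$, and $y\in Y_a$ and $y'\in Y_T$ are unit vectors.
\item $\nu(y,a)\ge\nu_1$ and $\nu(y',T)\ge\nu_2$.
\end{itemize}
Use the $C^r$ distance for $H_\Sg$ and the Euclidean distance for the other
entries. All the conditions are closed, so $\cK$ is compact by the
Arzel\`a--Ascoli theorem.

For $\delta>0$ let $\cK(\delta)$ be the closure of the set of tuples for which,
for every $k\in\N$,
\begin{equation}\label{3.2}
\cS(H)\cap\{t\,|\,k\delta a<|t-kQa|<a-k\delta a\}=\emptyset .
\end{equation}
These compact sets decrease as $\delta\downarrow0$. Let $\cK(0)$ be their
intersection. Each tuple in $\cK(0)$ is a limit of tuples which satisfy
(\ref{3.2}) with $\delta\to0$. So it satisfies the gap hypothesis of Theorem 3.2.

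By compactness, for small $\delta$ every point of $\cK(\delta)$ is within $1/Q$ of
a point of $\cK(0)$. (If $\cK(0)$ is empty, then so is $\cK(\delta)$ for small
$\delta$.) For given $n$ and $Q$ there are only finitely many choices of the type
and of $r,\nu_1,\nu_2$. We let $\ve_n(Q)\in(0,1)$ be a value of $\delta$ which works
for all of them. We put $\ve_n(1)=\ve_n(2)=1/2$.

\head{Lemma 3.1.} {\it Let $\Sg$ be as in Theorem 1.1 or in Theorem 1.2, and let
$H$ be its Hamiltonian of type I or II respectively. Let $T>0$ and $y'\in Y_T$.
Then $\nu(y',T)=\kappa$, and all eigenvalues of $d\vf^{2T}(y')$ lie on the unit
circle. Moreover, for every $r\ge3$ there are Hamiltonians $H_j$ of the same type,
whose hypersurfaces converge to $\Sg$ in $C^r$, and numbers $M_j$ with
$Y_{M_j}(H_j)=L\setminus\{0\}$.}

\medskip
{\bf Proof.} Let $A_1,\dots,A_p$ be the actions. Here $p\ge1$ by the existence
theorems in \cite{Ra,Ek}. Put $a=A_*/2$, choose a unit vector $y\in Y_a$, and
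normalize $|y'|=1$. Take $\nu_1=\nu(y,a)$ and $\nu_2=\nu(y',T)$.

Suppose that $Q$ satisfies (\ref{1.3}) with $\ve=\ve_n$. Each lattice
$\frac12A_j\Z$ has a point at distance less than $k\ve_n(Q)a$ from $kQa$, and its
spacing is at least $a$. So (\ref{3.2}) holds with $\delta=\ve_n(Q)$. For fixed $r$
it follows that $(H,y,a,y',T)\in\cK(\ve_n(Q))$ for infinitely many $Q$.

By the choice of $\ve_n$, there are tuples
$$(H_j,y_j,a_j,y_j',T_j)\longrightarrow(H,y,a,y',T),$$
with convergence in $C^r$, such that each $(H_j,a_j)$ satisfies the gap hypothesis
of Theorem 3.2 and
$$\nu_{H_j}(y_j,a_j)\ge\nu(y,a),\qquad \nu_{H_j}(y_j',T_j)\ge\nu(y',T).$$

By Theorem 3.2(i) and Lemma 2.1, $Y_a$ is clean at $y$. Since there are only
finitely many orbits, each $Y_t$ is a finite union of rays (type I) or of cones
over closed curves (type II). So it has dimension $\kappa$ if it is nonempty.
Hence $\nu(y,a)=\kappa$.

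By upper semicontinuity, $\nu_{H_j}(y_j,a_j)=\kappa$ for large $j$. So Theorem
3.2(ii) applies to $H_j$. This gives the last assertion. It also shows that
$Y_{T_j}(H_j)$ is clean at all its points. By Lemma 2.1, $Y_T$ is clean at $y'$, and
therefore $\nu(y',T)=\kappa$. Finally, $d\vf^{2T}(y')$ is a limit of matrices whose
eigenvalues all lie on the unit circle.\hb

{\bf Proof of Theorem 1.1.} By Lemma 3.1 all brake orbits are nondegenerate and
elliptic. We check that $-1$ is not a multiplier. Let $y\in Y_T$ and
$P=d\vf^{2T}(y)$. If $\ker(P+I)\ne0$, this $N$-invariant space contains a vector
$w\neq0$ with $Nw=\pm w$. If $Nw=w$, then $\nu(y,2T)\ge2$. If $Nw=-w$, then
$d\vf^T(y)w\in L$, and $\nu(\vf^Ty,2T)\ge2$. Both contradict Lemma 3.1.

We now use the following result of Gao and Li \cite[Corollary 1.2]{GL2}, which
applies to every $\Sg\in\cH^c_b(2n)$: if all chords are nondegenerate and no prime
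brake orbit has a negative real Floquet multiplier, then the number of brake
orbits is $n$ or $\infty$. In our case it is finite, so it is $n$.\hb

Corollary 1.1 follows after translating the minimum of $V$ to the origin.

\medskip
{\bf Proof of Theorem 1.2.} By Lemma 3.1 for type II, all closed characteristics
are elliptic and all their iterates are nondegenerate. So no eigenvalue of a
linearized Poincar\'e map is a root of unity.

A nondegenerate orbit is called non-alternating if it has an even number of
multipliers in $(-1,0)$. By \cite[Theorem A]{CGG}, a nondegenerate dynamically
convex flow with finitely many prime closed orbits has exactly $n$ non-alternating
ones. Strictly convex hypersurfaces are dynamically convex, and elliptic orbits
are non-alternating. Hence there are exactly $n$ closed characteristics.

By \cite[Corollary D]{CGG}, the prime orbits of such a flow have distinct actions.
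Let $\Sg\in\cH^{s,c}_b(2n)$ and let $x$ be one of them. Then $-x(t)$ and $Nx(-t)$
are closed characteristics with the same action as $x$. So both are time
translates of $x$. The first fact says that $x$ is symmetric. The second gives
$Nx(-t)=x(t+s)$ for some $s$, whence $x(s/2)\in L$.\hb

{\bf Proof of Theorem 1.3.} This is the last assertion of Lemma 3.1. For type I,
the equality $Y_{M_j}(H_j)=L\setminus\{0\}$ says that all orbits through $L$ have
period $2M_j$. For type II it says that all orbits have period $2M_j$.\hb

\end{document}
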